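\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{say}[thm]{}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Automorphisms of moduli of parabolic bundles]{Automorphisms of moduli spaces of parabolic vector bundles of arbitrary rank on the projective line}
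\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a moduli space of semistable parabolic vector bundles on $\P^1$ with $n\ge5$ parabolic points. The rank, the degree, the flag types and the positions of the points are arbitrary. Assuming that the non-stable bundles have codimension at least two in the moduli stack, we show that every pseudo-isomorphism from $\cM$ to another moduli space with this property is composed of elementary transformations, twists, M\"obius maps and duality. The same holds for $n=3,4$ under a numerical condition. This gives a Torelli theorem and determines $\Aut(\cM)$. For full flags of rank $r\ge3$, degree zero and the central weight, the group is $(\Z/r)^{n-1}\rtimes(\Aut(\P^1,S)\times\Z/2)$ whenever $\dim\cM\ge2$, where $S$ is the set of parabolic points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

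We work over $\C$. Let $p_1,\dots,p_n\in\P^1$ be distinct points, $n\ge1$, and put $S=\sum p_i$. A \emph{quasi parabolic vector bundle} on $(\P^1,S)$ is a vector bundle $E$ with flags
\[E_{p_i}=V_{i0}\supsetneq V_{i1}\supsetneq\dots\supsetneq V_{i\ell_i}=0,\qquad \ell_i\ge2.\]
Its \emph{type} consists of the rank $r$, the degree $d$, and the dimensions $m_{ij}$ of the spaces $G_{ij}=V_{i,j-1}/V_{ij}$. The bundles of a given type form a smooth irreducible stack $\fB$. A \emph{weight} $\cA$ is a collection of real numbers $a_{i1}<\dots<a_{i\ell_i}<a_{i1}+1$. It defines the slope $(d+\sum a_{ij}m_{ij})/r$, and the semistable bundles have a normal projective moduli space $\cM_\cA$ \cite{MS}. The \emph{central weight} $\cA_F$ is given by
\[a^F_{ij}=(m_{i1}+\dots+m_{i,j-1}+\tfrac12m_{ij})/r.\]

Araujo, Fassarella, Kaur and Massarenti \cite{AFKM} proved that $\Aut(\cM_{\cA_F})\cong(\Z/2)^{n-1}$ for $r=2$, $d=0$ and $n\ge5$ general points, and that this group consists of elementary transformations. For odd $n$ the abstract group had been found in \cite{AC}. The paper \cite{AFKM} also treats the weights in the interior of a polytope $\Pi$. In higher rank, Alfaya and G\'omez \cite{AG} classified the isomorphisms for full flags and generic weights on curves of genus at least $6$; see also \cite{Al}. In genus one there are results in rank two \cite{FJ}, and in rank three with one point \cite{AKL}. Here we treat genus zero for all ranks, flag types and configurations of points.

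\begin{say}{\bf Basic transformations.}\label{basic}
The kernels of the maps $E\to E_{p_i}/V_{ij}$, and their twists by multiples of $p_i$, form a periodic chain of lattices at $p_i$. The \emph{elementary transformation} $el_i$ shifts this chain by one step, so it replaces $E$ by $\ker(E\to G_{i1})$. As in \cite{AG}, a \emph{basic transformation} is a composition of elementary transformations, twists by $\O(\pm1)$, pull-backs by M\"obius maps, and dualization. It induces an isomorphism from $\cM_\cA$ to the moduli space for the transformed type and weight. Central weights go to central weights, up to adding a constant at each point.
\end{say}

An open subset is \emph{big} if its complement has codimension at least two. A \emph{pseudo-isomorphism} is an isomorphism between big open subsets. Borrowing a term from \cite{RS}, we call $\cA$ \emph{amply stable} if the stable locus is big in $\fB$. In rank two, the weights in the interior of $\Pi$ are amply stable (Remark~\ref{last}). Set
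\[\nu=(n-2)r-\sum_i\max_j m_{ij}.\]
The inequality $\nu>0$ is familiar from the Deligne--Simpson problem \cite{So}.

\begin{thm}\label{main}
Let $\cM$ and $\cM'$ be moduli spaces of parabolic vector bundles on $(\P^1,S)$ and $(\P^1,S')$, of arbitrary types, with amply stable weights. Suppose that $n\ge5$ or $\nu>0$ for $\cM$. Then every pseudo-isomorphism $\cM\dashrightarrow\cM'$ is induced by a basic transformation.

In particular, $\cM$ determines the rank and the pair $(\P^1,S)$. It also determines the flag types, up to cyclic rotation at each point and simultaneous reversal.
\end{thm}

\begin{Corollary}\label{aut}
Suppose that $\cA$ is amply stable, and that $n\ge5$ or $\nu>0$. Then $\Aut(\cM_\cA)$ is finite. It consists of the maps induced by the basic transformations that preserve $S$, the type and the set of semistable bundles.
\end{Corollary}

For the central weight the hypotheses can be checked numerically. We write $\Aut(\P^1,S)$ for the group of M\"obius maps preserving $S$.

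\begin{Corollary}\label{fano}
If $\nu\ge3$, or if the flags are full and $\nu>0$, then $\cA_F$ is amply stable, and $\Aut(\cM_{\cA_F})$ is induced by the basic transformations preserving $S$ and the type. For full flags, $d=0$ and $(n-2)(r-1)\ge3$,
\[\Aut(\cM_{\cA_F})\cong\begin{cases}(\Z/2)^{n-1}\rtimes\Aut(\P^1,S)&\text{if }r=2,\\
(\Z/r)^{n-1}\rtimes\big(\Aut(\P^1,S)\times\Z/2\big)&\text{if }r\ge3.\end{cases}\]
\end{Corollary}

For full flags, $(n-2)(r-1)\ge3$ says exactly that the dimension is at least two. The case of $r=2$ and general points is the theorem of \cite{AFKM}. Ample stability cannot be dropped from Theorem~\ref{main}, because $\P^{n-3}$ occurs for other weights in rank two \cite{Ba}. We do not settle the case where $n\le4$ and $\nu\le0$; see Remark~\ref{open}.

As in \cite{KP,BGM,AFKM}, the proof combines a Hitchin system with the Torelli theorem for spectral curves. For partial flags, however, all spectral curves of cotangent vectors may be reducible. We therefore use a very general \emph{twisted} cotangent bundle, whose spectral curves lie on a rational surface $Z$ (compare \cite{DDP,LL}). We recover $Z$ by a variant of an idea of Hurtubise \cite{Hu}. This does not yet recover the map $Z\to\P^1$, since $Z$ has other rulings, and these give rise to isomorphisms between moduli spaces of Higgs bundles (compare \cite{Cl}). The main step is to show that a pseudo-isomorphism preserves the Euler form, which singles out the ruling. For this we use the relative $\mathrm{Ext}^1$ bundle on the square of the moduli space, a tool familiar from the work of Markman \cite{Ma}.

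Section~\ref{s2} describes line bundles and twisted cotangent bundles on the moduli space, and Section~\ref{s3} studies the spectral curves. Theorem~\ref{main} is proved in Section~\ref{s4}, and the corollaries in Section~\ref{s5}.

\section{Moduli spaces of parabolic vector bundles on $\P^1$}\label{s2}

Write $\omega=\omega_{\P^1}$. Let $\mathcal{PH}om$ be the sheaf of homomorphisms preserving the flags, and $\mathcal{SPH}om$ the subsheaf of those inducing zero on every $G_{ij}$. The Serre dual of $\mathcal{PH}om(E_1,E_2)$ is $\mathcal{SPH}om(E_2,E_1)\otimes\omega(S)$.

\begin{say}{\bf The Euler form.}
Let $N$ be the lattice of integer vectors $\beta=(s,e,b_{ij})$ with $\sum_jb_{ij}=s$ for all $i$. The rank, degree and flag type of a subbundle or quotient bundle give an element of $N$. Put $\alpha=(r,d,m_{ij})$ and $\delta=(0,1,0)$. The Euler characteristic of $\mathcal{PH}om$ is
\[\chi(\beta,\tilde\beta)=s\tilde s+s\tilde e-\tilde se-\sum_i\sum_{j>k}b_{ij}\tilde b_{ik}.\]
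Direct computation gives $\chi(\beta,\delta)=s$ and
\begin{align}
(\beta,\tilde\beta)&:=\chi(\beta,\tilde\beta)+\chi(\tilde\beta,\beta)=(2-n)s\tilde s+\sum b_{ij}\tilde b_{ij},\label{sym}\\
\kappa(\beta)&:=\chi(\alpha,\beta)-\chi(\beta,\alpha)=2r\Big(e+\sum a^F_{ij}b_{ij}\Big)-(2d+nr)s.\label{kappa}
\end{align}
The stable locus is smooth of dimension $g=1-\chi(\alpha,\alpha)$, and \'etale locally it carries a universal family $\cE$.
\end{say}

Until the end of Section~\ref{s4} the weight is amply stable, and $U$ is a big open subset of the stable locus, which we shrink when convenient. It is big in $\cM$, because a divisor of $\cM$ pulls back to a divisor of $\fB$. After a basic transformation we may assume that $0<d<r$.

\begin{say}{\bf Line bundles and curves.}\label{pic}
Let $E_0=\O(1)^d\oplus\O^{r-d}$. Since $r\nmid d$, any other bundle of this rank and degree has $h^1(\mathcal{E}nd)\ge2$. So we may assume that $U$ is the quotient of a big open subset of $Y$ by $H$, where $Y$ is the product of the flag varieties of the fibres $E_{0,p_i}$ and $H=\Aut(E_0)$.

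The group $\Pic^H(Y)$ is generated by the bundles $\det G_{ij}$ and the characters of $H$. It is identified with $N^*$, where $s$, $e$ and $b_{ij}$ correspond to $\det\cE_{p_1}$, $\det R\Gamma(\cE(-1))$ and $\det G_{ij}$. Scalars act on $\lambda\in N^*$ with weight $\lambda(\alpha)$. Hence
\[\Pic(U)=\{\lambda\in N^*:\lambda(\alpha)=0\},\quad\text{of rank }\rho=1+\sum(\ell_i-1).\]
Also $\O(U)=\C$ and $H^0(\Omega_U)=0$. As $U$ is unirational and $\rho\ge2$, we have $g\ge2$. This forces $n\ge3$.

By Tsen's theorem, a smooth complete curve $Q\to U$ carries a family $\cE$. The degrees of the above line bundles define a class $\beta_Q\in N$, well defined modulo $\alpha$. For two such curves, with point classes $u_1,u_2$, Grothendieck--Riemann--Roch gives on $Q_1\times Q_2$
\begin{equation}\label{grr}
\operatorname{ch}R\Gamma\,\mathcal{PH}om(\cE_1,\cE_2)=\chi(\alpha-\beta_{Q_1}u_1,\ \alpha+\beta_{Q_2}u_2).
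\end{equation}
Restricting to a diagonal, we get $K_U\cdot Q=\kappa(\beta_Q)$.

Forgetting one step of the lattice chain at $p_i$ makes $\fB$ a Grassmann bundle, in $\ell_i$ ways. We call the lines in the fibres \emph{flag lines}. A general flag line lies in $U$ and avoids any given subset of codimension two. Moving $V_{ij}$, for $0<j<\ell_i$, gives the class whose only nonzero entries are $b_{ij}=1$ and $b_{i,j+1}=-1$. The remaining step gives a class with $s=0$ and $e\ne0$. Thus these classes and $\alpha$ span $N_{\mathbb Q}$.
\end{say}

\begin{say}{\bf Twisted cotangent bundles.}
The first Chern class defines an extension
\[0\to\Omega_U\to\mathcal T\to\Pic(U)_\C\otimes\O_U\to0.\]
The fibre $X_\lambda$ of the total space $\mathcal T$ over $\lambda\in\Pic(U)_\C$ is an affine bundle over $U$. Since $H^0(\Omega_U)=0$, an isomorphism $U\to U'$ lifts canonically to $\mathcal T\to\mathcal T'$. We write $\lambda=\epsilon e+\sum\lambda_{ij}b_{ij}$, normalized so that $\sum_jm_{ij}\lambda_{ij}$ is independent of $i$, and we put $\Lambda=\{\epsilon=0\}$.
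\end{say}

\begin{Lemma}\label{conn}
The variety $X_\lambda$ parametrizes pairs $(E,\nabla)$, where $E\in U$ and $\nabla$ is an $\epsilon$-connection with simple poles along $S$, whose residue at $p_i$ preserves the flag and acts on $G_{ij}$ as $\lambda_{ij}$.
\end{Lemma}
\begin{proof}
On the $i$-th flag variety, the cotangent bundle twisted by $\sum_j\lambda_{ij}\det G_{ij}$ consists of the pairs of a flag and an endomorphism $\varrho_i$ that preserves it and acts as $\lambda_{ij}$ on $G_{ij}$. The moment map is $\varrho_i$. By Hamiltonian reduction, $X_\lambda$ is the quotient by $H$ of the locus where
\[\sum_i\tr(\varrho_iv(p_i))+\epsilon\tr\big(v|H^0(E_0(-1))\big)=0\quad\text{for all }v\in\End(E_0).\]
Compare with the diagonal $\epsilon$-connection on $E_0$ having residue $-\epsilon$ at $p_1$ on each summand $\O(1)$ and no other pole. Serre duality shows that the displayed condition holds exactly when there is an $\epsilon$-connection with residues $\varrho_i$. It is unique because $H^0(\mathcal End(E_0)\otimes\omega)=0$.
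\end{proof}

For $\lambda\in\Lambda$ the points of $X_\lambda$ are thus traceless Higgs bundles $(E,\theta)$. \emph{We fix a very general $\lambda\in\Lambda$}, and put
\[X=X_\lambda,\qquad \cX=\bigcup_{t\in\C}X_{t\lambda}.\]
Then $\cX$ is a vector bundle over $U$ with a linear function $t$, and $X_0=T^*U$. The \emph{Hitchin map} is $h(E,\theta)=\det(y-\theta)$.

\begin{Lemma}\label{fib}
The fibres of $h$ on each $X_{t\lambda}$ have dimension at most $g$. For general $E$, the map $(t,h)$ is finite on $\cX_E$.
\end{Lemma}
\begin{proof}
We use Laumon's argument \cite{La}. On a dense open subset of a component of the cone of nilpotent fields in $T^*U$, the subbundles $\ker\theta^k$ vary in families. A tangent vector there projects to a class in $H^1(\mathcal{PE}nd\,E)$ that preserves this filtration, and so pairs to zero with $\theta$. The cone is therefore isotropic, and has dimension at most $g$. In particular it meets a general $T^*_EU$ only at zero. Both claims follow by scaling and semicontinuity.
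\end{proof}

\section{Spectral curves}\label{s3}

\begin{say}{\bf The surface.}\label{surf}
Let $\mathbb V$ be the total space of $\omega(S)$, with fibre coordinate $y$. Let $\pi:Z\to\P^1$ be the blow-up of its projective completion at the points $y=\lambda_{ij}$ over $p_i$, with exceptional curves $R_{ij}$. Denote by $f$ the fibre class, by $\sigma$ the class of the zero section, by $D_0$ the section at infinity, and by $D_i$ the strict transform of the fibre over $p_i$. Put $D=\bigcup_{i\ge0}D_i$. We have $D_0^2=2-n$ and $D_i^2=-\ell_i$. The canonical $2$-form $\Omega$ of $T^*\P^1$ has divisor $-2D_0-\sum_{i>0}D_i$ on $Z$.

The map $\beta\mapsto\bar\beta=s\sigma-\sum b_{ij}R_{ij}$ identifies $N/\Z\delta$ with the orthogonal complement of the components of $D$ in $\Pic Z$. It satisfies $\bar\beta_1\cdot\bar\beta_2=-(\beta_1,\beta_2)$. Put $C=\bar\alpha$, so that $C^2=2g-2$. Sections of $\O_Z(C)$ are polynomials $c_0y^r+\dots+c_r$, with $c_k\in H^0(\omega(S)^{k})$, of multiplicity at least $m_{ij}$ at the blown-up points. The monic ones form the affine space $A$ of members of $|C|$ disjoint from $D$.

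Let $(E,\theta)\in X$, and let $x$ be a local coordinate at $p_i$. The $\lambda_{ij}$ are distinct for fixed $i$. So formally at $p_i$ the pair splits into blocks
\begin{equation}\label{blocks}
\theta=(\lambda_{ij}+x\theta_j)\,dx/x,
\end{equation}
and the eigenspaces of the residue determine the flag. The operator $\theta_j$ is the action of the coordinate $(y-\lambda_{ij})/x$ on $Z\setminus D$. Hence $h(X)\subset A$, and $E=\pi_*L$ for a sheaf $L$ on the spectral curve. Over the reduced curves, $X$ is an open subset of the moduli of torsion-free sheaves of rank one with $\chi(L)=d+r$. The lattice chain at $p_i$ consists of the sheaves $\pi_*L(-R_{i1}-\dots-R_{ij})$ and their twists. By Lemma~\ref{fib} and the next proposition, $h:X\to A$ is dominant.
\end{say}

\begin{Proposition}\label{lin}
The system $|C|$ is base point free of dimension $g$, and its general member is a smooth connected curve of genus $g$. The non-integral members have codimension at least two in $A$, with one exception, the \emph{Veronese case}. In that case $g=5$ and $C=2C_0$, where $|C_0|$ is a net of curves of genus two, and the reducible members form a prime divisor $\Sigma\subset A$.

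The preimage in $X$ of every prime divisor of $A$ is nonempty and irreducible. In the Veronese case, a general point of $h^{-1}(\Sigma)$ is a line bundle $L$ on a nodal curve $C_1\cup C_2$ with $|\deg L|_{C_1}-\deg L|_{C_2}|\le1$.
\end{Proposition}
\begin{proof}
For a complete curve $C_1\subset Z\setminus D$, the residue theorem gives $\sum(C_1\cdot R_{ij})\lambda_{ij}=0$. Since $\lambda$ is very general, $C_1$ is proportional to $C$. Let $C_0$ be the primitive class on this ray, with $C_0^2=2q$.

We have $\O_{C_1}(C_1)=\omega_{C_1}$ and $H^1(\O_Z)=0$. Hence $\dim|C|\ge g$, while an integral $C_1$ of class $jC_0$ moves in a base point free system of dimension $1+j^2q$. So the members with $l\ge2$ components, of classes $j_aC_0$, have codimension at least
\[1-l+2q\sum_{a<b}j_aj_b\ \ge\ (l-1)^2.\]
The left side equals $1$ only if $l=2$ and $q=j_1=j_2=1$. This proves the first paragraph. In the Veronese case $|C_0|$ defines a generically $2:1$ map to $\P^2$, and $|C|$ is the pull-back of the system of conics.

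The preimage of a divisor is nonempty because $\O(X)^*=\C^*$. By Lemma~\ref{fib}, each of its components dominates the divisor. The compactified Jacobian of an integral curve on a smooth surface is irreducible \cite{AIK}, so only $\Sigma$ remains to be considered.

A general member of $\Sigma$ is a union of two smooth curves meeting in two nodes. The sheaves on it that are not locally free depend on fewer than $g$ parameters, so they do not give a divisor. For a line bundle $L$, the quotient $\pi_*(L|_{C_k})$ of $E$ has rank $r/2$ and flag type $m_{ij}/2$. Stability gives $\chi(L|_{C_k})>\chi(L)/2$, and these two numbers add up to $\chi(L)+2$. So they differ by at most one. The unordered bidegree is thereby determined, and monodromy exchanges $C_1$ and $C_2$. Thus $h^{-1}(\Sigma)$ is irreducible.
\end{proof}

Let $C_\eta$ be the generic spectral curve, over the field $\Bbbk=\C(A)$, and let $J$ be its Jacobian. The generic fibre $X_\eta$ is open in a component $P$ of the Picard scheme of $C_\eta$. Part (ii) below is close to a theorem of Woolf \cite{Wo}.

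\begin{Proposition}\label{gen}
\begin{enumerate}
\item[(i)] $\End_\Bbbk(J)=\Z$, and $\Pic Z\to\Pic C_\eta$ is surjective.
\item[(ii)] Every $\Bbbk$-point of the Picard scheme comes from $\Pic Z$, except that in the Veronese case one may have to add the hyperelliptic class $\gamma$.
\item[(iii)] $X_\eta$ is big in $P$.
\item[(iv)] Every irreducible curve in $Z$ orthogonal to $C$ lies in $D$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The morphism $\Phi:Z\to\P^g$ given by $|C|$ restricts to the canonical map on each smooth member. The universal curve over $|C|$ is a projective bundle over $Z$, which gives the surjectivity in (i). Its fibre square over $|C|$ is a projective bundle over the open set $\{\Phi(z_1)\ne\Phi(z_2)\}$ of $Z\times Z$. So $\Pic(C_\eta\times C_\eta)$ is generated by pull-backs from the factors, the diagonal, and the graph of the hyperelliptic involution $z\mapsto\bar z$ if there is one. This proves (i).

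A $\Bbbk$-point of the Picard scheme is represented by a line bundle over $\Bbbk(C_\eta)$. It therefore equals $\xi+az+b\bar z$ for general $z\in C_\eta$, with $\xi\in\Pic Z$ and with $b=0$ in the non-hyperelliptic case. Independence of $z$ forces $a=b$. In the hyperelliptic case $\Phi(Z)$ is a surface of minimal degree. By del Pezzo's theorem it is a plane, a possibly singular scroll, or the Veronese surface. In the first two cases $\gamma$ is cut out by the preimage of a line. The third is the Veronese case, where $2\gamma$ is cut out by $C_0$. This proves (ii).

The group $\Pic X=\Pic U$ has rank $\rho$. By Lemma~\ref{fib} and Proposition~\ref{lin}, every prime divisor of $X$ not dominating $A$ is the support of the divisor of a function on $A$. So $\Pic X_\eta$ has rank $\rho$, and $\O(X_\eta)^*/\Bbbk^*$ is torsion. If $P\setminus X_\eta$ contains $c$ prime divisors, then (i) gives
\[\rho+c=\operatorname{rk}\Pic P\le1+\operatorname{rk}J(\Bbbk)=\operatorname{rk}\Pic C_\eta\le\operatorname{rk}\big(\Pic Z/\langle D_0,\dots,D_n\rangle\big)=\rho.\]
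Thus $c=0$, and the components of $D$ span the kernel of $\Pic Z\to\Pic C_\eta$ over $\mathbb Q$. A curve orthogonal to $C$ lies in this kernel. By the Hodge index theorem, the irreducible curves orthogonal to $C$ are linearly independent. This gives (iv).
\end{proof}

\begin{say}{\bf The limit $t\to0$.}
Filter $H^0(Z,\O(C))$ by the order of vanishing along $D_0$, and let $B=\bigoplus B_k$ be the associated graded space. So $B_k$ consists of the terms $c_ky^{r-k}$ of the sections with $c_0=\dots=c_{k-1}=0$. Scaling $\theta$ by $t$ multiplies $c_k$ by $t^k$. Hence $h(X_0)$ lies in the limit $y^r+\bigoplus_{k>0}B_k$ of the scaled spaces $A$. It is dense there by Lemma~\ref{fib}. Consider the condition
\begin{equation}\label{star}
\dim B_k\ge2\quad\text{for some }k.\tag{$*$}
\end{equation}
\end{say}

\begin{Lemma}\label{hyp}
If $n\ge5$ or $\nu>0$, then \eqref{star} holds.
\end{Lemma}
\begin{proof}
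If $\nu>0$, the sections of $\omega(S)^r$ vanishing to order $\max_jm_{ij}$ at each $p_i$ form a subspace of $B_r$ of dimension $\nu+1$.

Let $n\ge5$, and consider the effective class $F=C+K_Z$. An irreducible curve on which $F$ is negative is a $(-1)$-curve orthogonal to $C$. By Proposition~\ref{gen}(iv) there is none, so $F$ is nef. Moreover $-K_Z\cdot F=\sum\ell_i-8\ge2$. Harbourne \cite[Theorem III.1(a)]{Ha} proved that, on a smooth rational surface with an effective anticanonical divisor, a nef class $F$ with $-K\cdot F\ge2$ is base point free. Since $F\cdot D_0=n-4>0$, the restriction of $H^0(F)$ to $D_0$ has dimension at least two. This restriction injects into $B_2$.
\end{proof}

\begin{Lemma}\label{limit}
Assume \eqref{star}. The spectral curve in $\mathbb V$ of a general point of $X_0$ is a multiple of the zero section plus an integral curve $C^{\rm mov}$ of geometric genus at least $g$. Two general curves $C^{\rm mov}$ meet transversally in at least $2g-2$ points that avoid any given curve of $\mathbb V$.
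\end{Lemma}
\begin{proof}
The linear system $B$ contains $y^r$, so its base locus lies in the zero section. The ratio of two independent elements of $B_k$ is a nonconstant function on $\P^1$, whereas $c_k/y^k$ is not a function on $\P^1$. So $B$ defines a generically finite map, and by Bertini the general member of its moving part is integral.

Resolve the base points, and let $\tilde C$ be a general moving member. It is smooth and complete. Near $p_i$ we have $\Omega=d(y\,dx/x)$, and $y$ vanishes on all exceptional curves. So $\Omega$ has poles only on the strict transforms of the fibres over $S$. The curve $\tilde C$ avoids these, because nilpotent residues have no nonzero eigenvalue.

Thus $\Omega$ embeds $\O_{\tilde C}(\tilde C)$ in $\omega_{\tilde C}$. The first bundle has at least $g$ sections. Therefore $\tilde C$ has genus at least $g$, and Clifford's theorem gives $\tilde C^2\ge2g-2$. The last assertion follows from Bertini's theorem.
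\end{proof}

\section{Pseudo-isomorphisms of moduli spaces}\label{s4}

Let $\varphi:\cM\dashrightarrow\cM'$ be as in Theorem~\ref{main}. We use it to identify $U$ with $U'$ and $\mathcal T$ with $\mathcal T'$. Objects attached to $\cM'$ carry a prime.

\begin{Lemma}\label{level}
We have $\Lambda=\Lambda'$.
\end{Lemma}
\begin{proof}
Call $M\in\Pic U$ \emph{generically effective} if it has a nonzero section on the part of $\mathcal T$ lying over some dense open subset of $\Pic(U)_\C$. This notion depends only on $U$.

Multiply such a section by a rational function of $\lambda$, so that it is regular and does not vanish identically over $\Lambda$. Then restrict it to a general Hitchin fibre over a very general point of $\Lambda$. On the Jacobian, $M$ is numerically $-\epsilon(M)\Theta$. So Proposition~\ref{gen}(iii) gives $\epsilon(M)\le0$. In the same way $\epsilon'(M)\le0$.

Effective classes generate $\Pic U$, so we can choose an effective $M$ with $\epsilon(M)\ne0$. Its sections extend to $\fB$. Let $\xi=\sum n_{ij}b_{ij}$, with $n_{ij}\in\Z$ and $\xi(\alpha)=0$. Such classes span $\Lambda$.

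We use Schlesinger transformations and Lemma~\ref{conn}. If the $\lambda_{ij}$ are distinct, then $E_{p_i}=\bigoplus_jG_{ij}$, and $\nabla$ preserves $\ker(E\to G_{ij})$. On this kernel $\lambda_{ij}$ is replaced by $\lambda_{ij}+\epsilon$. For $\lambda$ in an open set meeting $\Lambda$, we can iterate and twist so as to modify $E$ exactly $-n_{ij}$ times along $G_{ij}$. The result is a family of bundles of the original type. Its bundles $\det G_{ij}$ are unchanged, and $\det R\Gamma$ is changed by $\xi$. The family dominates $\fB$, since for $\epsilon=0$ the operation is a translation on the Jacobians.

Pulling back a section of $M$, we see that $M+\epsilon(M)\xi$ is generically effective. This holds for all integer multiples of $\xi$, so $\epsilon'(\xi)=0$.
\end{proof}

We may now take $\lambda$ very general for both spaces, so that $X=X'$ and $\cX=\cX'$.

\begin{Proposition}\label{psi}
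After composing $\varphi$ with $E'\mapsto E'^\vee(1)$ if necessary, there are an isomorphism $\psi:Z\to Z'$ with $\psi(D)=D'$ and a class $\xi\in\Pic Z$ with the following property. On a big open subset of $X$, the universal spectral sheaves $\cL$ and $\cL'$ are line bundles, and locally on $X$ we have $\cL'\cong\psi_*(\cL\otimes\xi)$.
\end{Proposition}
\begin{proof}
\emph{The curves.} By Proposition~\ref{gen}(iii), $\Bbbk$ is the fraction field of $\O(X)$. So $\Bbbk=\Bbbk'$, and $P$ is birational, hence isomorphic, to $P'$. By Proposition~\ref{gen}(i), the induced isomorphism $J\to J'$ preserves the principal polarizations. The Torelli theorem, in the form given in \cite{Se}, says that it equals $\pm\iota_*$ for a $\Bbbk$-isomorphism $\iota:C_\eta\to C'_\eta$.

Dualization sends $\theta'$ to $-\theta'^{\,T}$, and $L'$ to a twist of $L'^{-1}$ by a class from $Z'$. So we may take the sign $+$. By Proposition~\ref{gen}(ii),
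\[L'=\iota_*(L\otimes\xi\otimes\gamma^a),\qquad \xi\in\Pic Z,\quad a\in\{0,1\},\]
where $a=0$ outside the Veronese case. In the Veronese case the hyperelliptic involution sends $L'$ to $L'^{-1}\otimes\gamma^{\deg L'}$. Dualizing and composing $\iota$ with this involution therefore changes $a$ by $\deg L'$ modulo $2$. So we may assume that $a=0$ if $\deg L'$ is odd.

\emph{The surfaces.} Use $\iota$ to identify the universal curves $\mathcal C$ and $\mathcal C'$ over a dense open subset of $A$. For a member $C$, the form $\Omega$ gives an isomorphism $\mu:T_CA\to H^0(\omega_C)$.

We claim that $\mu=\mu'$. Take a general $(E,\theta)\in X$, and let $\Pi_z$ be the projector onto the eigenline at $z\in C$. For $v\in T^*_EU$, the first order change of the eigenvalue gives $\mu(dh(v))=\tr(\Pi_zv)$. The same form is the pull-back of $v$ to the Jacobian, since the differential of $L\mapsto\pi_*L$ is induced by $\pi_*\O_C\to\mathcal{PE}nd\,E$. By Lemma~\ref{fib}, $dh$ is bijective on $T^*_EU$. This proves the claim.

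The evaluation map $\mathcal C\to Z$ is smooth with connected fibres. At $z\in C$, the tangent space to the fibre is a lift of the hyperplane $\mu^{-1}H^0(\omega_C(-z))$. The lifts for $Z$ and $Z'$ differ by a homomorphism $\mathcal K\to T_C$, where $\mathcal K=\ker(H^0(\omega_C)\otimes\O_C\to\omega_C)$. We show that it vanishes.

Let $g\ge3$. The Koszul map $\bigwedge^2H^0(\omega_C)\otimes\O_C\to\mathcal K\otimes\omega_C$ is surjective. So the homomorphism gives an alternating form on $H^0(\omega_C)$ vanishing on every $H^0(\omega_C(-z))$. Its exterior product with every evaluation functional is zero. These functionals span, so the form is zero.

If $g=2$, the homomorphism is a scalar. The locus of Weierstrass points in $\mathcal C$ is the preimage of the ramification locus of $\Phi$, and also of that of $\Phi'$. Both lifts are tangent to it, so the scalar is zero.

The two evaluation maps thus have the same fibres, and we get an isomorphism $\psi$ between their open images. By Proposition~\ref{gen}(iv), these images are big in $Z\setminus D$ and $Z'\setminus D'$. Let $\bar Z=\operatorname{Proj}\bigoplus_k H^0(kC)$ be the normal surface obtained by contracting $D$. Then $\psi$ identifies the section rings, so $\bar Z\cong\bar Z'$. The only possible $(-1)$-curve in $D$ is $D_0$, which meets $n\ge3$ other components. So $Z$ is the minimal resolution of $\bar Z$ with simple normal crossing exceptional divisor. This resolution is unique, and hence $\psi$ extends to an isomorphism $Z\to Z'$.

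\emph{Codimension one.} Over integral curves, the sheaves that are not locally free have codimension at least two in $X$, and the relative Picard scheme is separated. It remains to treat $h^{-1}(\Sigma)$ in the Veronese case, and to show that $a=0$.

Take a small disc transversal to $h^{-1}(\Sigma)$ at a general point. The family of curves over it has smooth total space. The class $\gamma$ extends with bidegree $(2,0)$ on $C_1\cup C_2$, as the pull-back of a section of the family of conics. The class $\xi$ has equal degrees on the two components, and $\O(C_1)$ has bidegree $(-2,2)$. For some $k$ we have $\cL'=\cL\otimes\xi\otimes\gamma^a\otimes\O(kC_1)$. If $\Delta$ and $\Delta'$ are the differences of the two degrees for $\cL$ and $\cL'$, then
\[\Delta'-\Delta=2a-4k,\qquad |\Delta|,|\Delta'|\le1,\]
by Proposition~\ref{lin}. If $\deg L'$ is even, then $\Delta=\Delta'=0$, so $a=k=0$. If it is odd, then $a=0$, so again $k=0$.
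\end{proof}

Since $D_0$ is the only component of $D$ meeting at least three others, $\psi(D_0)=D_0'$. By Lemma~\ref{hyp}, condition \eqref{star} therefore holds for both spaces. Also $\psi$ preserves $\Omega$ up to a scalar.

An element of $N$ is determined by $\bar\beta$ and $e+s$. Define $w:N\to N'$ by
\[(\bar\beta,\ e+s)\longmapsto(\psi_*\bar\beta,\ e+s+\bar\beta\cdot\xi).\]
It preserves the symmetric form \eqref{sym}, and $w\alpha=\alpha'$, $w\delta=\delta'$.

For $\zeta\in\Pic Z$, the line bundle $\det R\Gamma(\cL\otimes\zeta)$ corresponds to the functional $e+s+\bar\beta\cdot\zeta$. Indeed, the curves $R_{ij}$ and the components of $D$ generate $\Pic Z$. Twisting by $R_{ij}$ changes the determinant by $\det G_{ij}$, and twisting by a component of $D$ has no effect. These functionals span $N^*$. So Proposition~\ref{psi} gives $\beta'_Q\equiv w\beta_Q$ modulo $\alpha'$ for every complete curve $Q$ in $U$. As $K_U=K_{U'}$, we obtain
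\begin{equation}\label{K}
\kappa'\circ w=\kappa.
\end{equation}

\begin{Proposition}\label{euler}
The map $w$ preserves the Euler form $\chi$.
\end{Proposition}
\begin{proof}
Let $W\subset\cX\times_\C\cX$ be the set of pairs $(E_1,\theta_1),(E_2,\theta_2)$ with the same value of $t$ and with $E_1\ne E_2$. It is a vector bundle over the complement of the diagonal in $U\times U$. Consider the complex
\[\mathcal{PH}om(E_1,E_2)\to\mathcal{SPH}om(E_1,E_2)\otimes\omega(S),\qquad v\mapsto\theta_2v-v\theta_1.\]
By stability, the first term has no $H^0$ and the second has no $H^1$. So $\mathbb H^1$ is a vector bundle $\cV$ on $W$, with an exact sequence
\[0\to\cV_1\to\cV\to\cV_0\to0,\qquad \cV_0=H^1(\mathcal{PH}om(E_1,E_2)).\]
Here $\cV_0$ and $\cV_1$ have rank $g-1$. Scaling the Higgs fields acts on $\cV$, with weight $k$ on $\cV_k$ along the zero section of $W$. These bundles exist \'etale locally, and their projectivizations exist globally. We first prove that $\P(\cV)\cong\P(\cV')$ equivariantly.

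\emph{Step 1: $t\ne0$.} Let $t=1$, and suppose that the spectral curves $C_1,C_2$ have no common component and that $L_1,L_2$ are line bundles. Away from $S$ the complex computes $\pi_*R\mathcal Hom_Z(L_1,L_2)$. The same is true at $p_i$. Indeed, with respect to \eqref{blocks}, the off-diagonal blocks of the complex are acyclic, and the diagonal ones are the complexes for the operators $\theta_j$. Using $\Omega$ to identify the normal bundle of $C_1$ with $\omega_{C_1}$, we get
\begin{equation}\label{V}
\cV=H^0\big(C_1\cap C_2,\ L_1^{-1}\otimes L_2\otimes\omega_{C_1}\big).
\end{equation}
This description holds on a big open subset of $\{t=1\}$, and the twist by $\xi$ cancels in it. So Proposition~\ref{psi} gives $\P(\cV)\cong\P(\cV')$ there. We transport this isomorphism to $t\ne0$ by scaling.

\emph{Step 2: $t=0$.} Let $\mathcal R$ be the strict henselization of $W$ at the generic point of the prime divisor $t=0$. By Lemma~\ref{limit}, the two special spectral curves have at least $2g-2$ transversal intersection points off the zero section and the fibres over $S$. These lift to $\mathcal R$-points $z_k$ of the intersection. As $C^2=2g-2$, there are exactly $2g-2$ of them, and they give all of $C_1\cap C_2$ for $t\ne0$.

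On the special fibre, each point contributes a skyscraper direct summand to the cokernel sheaf of the complex. On a curve, $\mathbb H^1$ surjects onto the sections of this cokernel. Hence the evaluation map
\[\cV\otimes\mathcal R\to\bigoplus_kz_k^*\big(\cL_1^{-1}\otimes\cL_2\otimes\omega_{\mathcal C_1}\big)\]
is surjective. Both sides are free of rank $2g-2$, so it is an isomorphism. It extends \eqref{V}, and the same holds for $\cV'$.

The generic spectral curve has genus $g\ge2$. So, among all its models over the discrete valuation ring of $\cX$ at $t=0$, at most one divisorial valuation has a residue curve of genus at least $g$. By Lemma~\ref{limit}, the identification $\mathcal C\cong\mathcal C'$ is therefore an isomorphism at the generic points of $C^{\rm mov}$ and $C'^{\,\rm mov}$. At that point $t$ is a uniformizer. Having fixed a rational section of $\xi$, we see that the rational isomorphism $\cL\dashrightarrow\cL'$ is a unit times a power of $t$ there.

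By Lemma~\ref{limit}, every $z_k$ specializes to this generic point, on both factors. So the isomorphism of Step 1 matches the two lattices up to a common scalar. It thus extends to the generic point of $t=0$.

An isomorphism of projective bundles over a big open subset of a smooth variety extends to the whole variety. Restricting to the zero section of $W$ and comparing weights, we obtain $\P(\cV_0)\cong\P(\cV_0')$ on the complement of the diagonal in $U\times U$.

\emph{Step 3: Chern classes.} Let $Q_1,Q_2$ be general flag lines, of classes $\beta_1,\beta_2$. By \eqref{grr}, the discriminant $c_1^2-2(g-1)\operatorname{ch}_2$ of $-R\Gamma\,\mathcal{PH}om(\cE_1,\cE_2)$ on $Q_1\times Q_2$ equals
\[-2\chi(\beta_1,\alpha)\chi(\alpha,\beta_2)-2(g-1)\chi(\beta_1,\beta_2).\]
If $g\ge3$ the two curves are disjoint, and this number depends only on $\P(\cV_0)$. If $g=2$ the number is $2c_2$. The complex then degenerates exactly along the reduced diagonal of $U\times U$, so Porteous' formula gives $c_2=Q_1\cdot Q_2$. In both cases the number is the same for $\cM$ and $\cM'$.

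By \eqref{K} and the invariance of the symmetric form, $w$ preserves $\chi(\alpha,\cdot)$ and $\chi(\cdot,\alpha)$. It therefore preserves $\chi(\beta_1,\beta_2)$. These classes and $\alpha$ span $N_{\mathbb Q}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\bar\beta\cdot f=s=\chi(\beta,\delta)$ and $w\delta=\delta'$. By Proposition~\ref{euler}, the class $f-\psi^*f'$ is orthogonal to every $\bar\beta$. So it is a rational combination of the components of $D$. It is also orthogonal to these components, since $f$ and $\psi^*f'$ both have degree $1$ on $D_0$ and degree $0$ on the others. The intersection form on $D$ is negative definite, so $f=\psi^*f'$.

Thus $\psi$ covers a M\"obius map, which we may assume to be the identity. Comparing reducible fibres, we get $S=S'$ and $\psi(R_{ij})=R'_{i,\tau_i(j)}$ for bijections $\tau_i$. Modulo the components of $D$, write $\xi=\sum n_{ij}R_{ij}$. Apply \eqref{kappa} and \eqref{K} to the classes with $s=0$. We find that
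\[a'^F_{i,\tau_i(j)}+n_{ij}=a^F_{ij}+c_i\]
for constants $c_i$ independent of $j$.

By Paragraph~\ref{surf}, the lattice chain of $E=\pi_*L$ at $p_i$ is
\[\pi_*L\Big(\sum_j\lfloor a^F_{ij}-u\rfloor R_{ij}\Big),\qquad u\in\mathbb R.\]
The chain of $E'=\pi_*(L\otimes\xi)$ is given by the same formula with coefficients
\[n_{ij}+\lfloor a'^F_{i,\tau_i(j)}-u\rfloor=\lfloor a^F_{ij}+c_i-u\rfloor.\]
The two chains differ by a shift depending only on $c_i$. So, for general $E$, the parabolic bundle $E'=\varphi(E)$ is obtained from $E$ by a fixed composition of elementary transformations and twists.
\end{proof}

\begin{Remark}\label{open}
The hypothesis that $n\ge5$ or $\nu>0$ was used only to obtain \eqref{star}, and \eqref{star} only to know that the linear system $B$ is not composed with a pencil. For $n\le4$ and $\nu\le0$ the proof applies whenever \eqref{star} holds. It says nothing when $B$ is composed with a pencil.
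\end{Remark}

\section{Automorphism groups}\label{s5}

\begin{proof}[Proof of Corollary~\ref{aut}]
Since $n\ge3$, the basic transformations preserving $S$ and the type form a finite group modulo twists. By Theorem~\ref{main} they induce all automorphisms. Such a transformation gives an isomorphism $\cM_\cA\to\cM_{\mathcal B}$ for another amply stable weight $\mathcal B$. We must show that the natural birational map between these two spaces is an isomorphism if and only if the semistable loci agree. One direction is clear.

For the other, we may take both weights rational. Suppose that the map is an isomorphism. Then the polarization attached to $\mathcal B$ is ample on $\cM_\cA$. So at any $\cA$-semistable bundle, some section of one of its powers is nonzero. This section extends to $\fB$, and by the Hilbert--Mumford criterion it vanishes at all $\mathcal B$-unstable bundles. Thus $\cA$-semistable bundles are $\mathcal B$-semistable. The converse follows by symmetry.
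\end{proof}

\begin{proof}[Proof of Corollary~\ref{fano}]
The stack of extensions with subbundle of class $\beta$ and quotient of class $\tilde\beta=\alpha-\beta$ has dimension $\dim\fB+\chi(\beta,\tilde\beta)$. By \eqref{kappa}, the subbundle violates $\cA_F$-stability exactly when $\chi(\beta,\tilde\beta)\le\chi(\tilde\beta,\beta)$. So $\cA_F$ is amply stable provided that
\[-(\beta,\tilde\beta)=(n-2)s\tilde s-\sum b_{ij}\tilde b_{ij}\ \ge\ 3\]
for all such classes.

For full flags the left side is $(n-2)s\tilde s\ge(n-2)(r-1)=\nu+2$. For arbitrary flags it is at least $\nu+2$ if $s=1$ or $\tilde s=1$. Otherwise we use the Cauchy--Schwarz inequality in the form $\sum_jb_{ij}\tilde b_{ij}/m_{ij}\le s\tilde s/r$. It bounds the left side below by $\nu s\tilde s/r$, which is at least $\nu$. Basic transformations preserve central weights, so the first assertion follows from Corollary~\ref{aut}.

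Now take full flags and $d=0$. Modulo twists, the $el_i$ generate $(\Z/r)^n$, and each of them lowers the degree by one. M\"obius maps permute the $el_i$, and duality inverts them. The transformations preserving the degree modulo $r$ therefore form the group $(\Z/r)^{n-1}\rtimes(\Aut(\P^1,S)\times\Z/2)$. For $r=2$, duality is a twist and the last factor is omitted.

By Paragraph~\ref{pic}, the $nr$ families of flag lines have distinct numerical classes. They form $n$ cycles of length $r$. M\"obius maps permute the cycles, $el_i$ rotates the $i$-th cycle, and duality reflects all of them. This action is faithful on the stated groups, hence so is the action on $\cM_{\cA_F}$.
\end{proof}

\begin{Remark}\label{last}
Let $r=2$, $d=0$ and $a_i=a_{i2}-a_{i1}$. Put $H_I=\sum_{i\notin I}a_i+\sum_{i\in I}(1-a_i)$. A line subbundle of degree $e$ containing exactly the directions indexed by $I$ violates stability when $H_I\le2e+|I|$. By the dimension count above, it occurs in codimension at least $2e+|I|-1$.

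In the interior of the polytope $\Pi$ of \cite{AFKM}, we have $H_I>2$ for even $|I|$ and $H_I>1$ for odd $|I|$. These weights are therefore amply stable. So Corollary~\ref{aut} contains the description of $\Aut(\cM_\cA)$ given there, and extends it to all configurations of distinct points.
\end{Remark}

\end{document}
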